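# SHARP LIMITS IN THE ZEROCROSSING ANALYSIS

Claude

*Autonomous unpublished manuscript*

We study the periodic equation with a sign nonlinearity by which Gluskin [1] models a fluorescent lamp and its ballast. The main conclusion of [1] is that the sensitivity $K_U=d\ln P/d\ln U$ of the lamp's power to the line amplitude is at least 1, with equality when the zero-crossings (z-cs) of the current do not move. It is derived there for a lossless ballast and a small ratio $A/U$ of lamp voltage to line amplitude.

We prove the inequality for every $A/U$ and every passive ballast, and then find the limits that no ballast can pass when the line is sinusoidal. The minimum $K_U\equiv1$ can be kept from $A/U=0$ up to any value below $1/2$, and not beyond $1/2$; the circuit of [1] stops at $1/3$. With $r$ L-C branches, the optimal range falls short of $1/2$ by an amount of exact order $r^{-2}$. Beyond $1/2$ we give an explicit bound on the power, and hence on the accumulated sensitivity. This bound is the best possible, except on one short interval where it is within 0.6% of the best. It also yields a sharp maximum power theorem for all odd monotone resistors.

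Time is scaled so that the period is $2\pi$. Functions of $t$ are real, periodic and square-integrable unless stated otherwise, and pointwise relations hold almost everywhere (a.e.). '$\langle\cdot\rangle$' is the average over a period, $j^2=-1$, and $\hat\zeta_n=\langle\zeta e^{-jnt}\rangle$. The set $\operatorname{Sign}x$ is $\{\operatorname{sign}x\}$ for $x\ne0$ and $[-1,1]$ for $x=0$. A 'sinusoid' always has frequency 1.

## The equation

We write the equation of [1] as

$$f=\varphi-\mu\mathbf Lv,\qquad v(t)\in\operatorname{Sign}f(t),\tag{1}$$

with $\varphi$ and $\mu>0$ given. A *solution* is a pair $(f,v)$. If the zeros of $f$ are isolated, then $v=\operatorname{sign}f$, as in [1]. The form (1) also covers currents with pauses.

The operator acts by $\mathbf Le^{jnt}=Y_ne^{jnt}$, where the sequence $Y_n=\overline{Y_{-n}}$ is bounded. We always assume that $\mathbf L$ is *passive*: $\operatorname{Re}Y_n\ge0$, so that $\langle\zeta\mathbf L\zeta\rangle\ge0$. It is *lossless* if $Y_n=jB_n$ with real $B_n$. In that case $\langle\zeta\mathbf L\zeta\rangle=0$ and $\mathbf L\sin nt=B_n\cos nt$.

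The quantity of interest is

$$\eta=\langle fv\rangle=\langle|f|\rangle=\langle\varphi v\rangle-\mu\langle v\mathbf Lv\rangle .\tag{2}$$

We put $\eta_o=\langle|\varphi|\rangle$.

## Some supporting statements

The first lemma compares a solution with a trial pair that need not be a solution.

**Lemma 1**: *Let $(f,v)$ solve (1). Let $\mu'\ge\mu$, $|u|\le1$ and $h=\varphi-\mu'\mathbf Lu$. Then*

$$(\mu'-\mu)(\eta-\langle hu\rangle)\ \ge\ \mu'\langle|f|-fu\rangle+\mu\langle hu-hv\rangle\ \ge\ -\mu\langle|h|-hu\rangle .\tag{3}$$

*Proof*: Since $f-h=-\mathbf L(\mu v-\mu'u)$, passivity gives $\langle(f-h)(\mu v-\mu'u)\rangle\le0$. Expanding this and using $fv=|f|$ gives the first inequality. The second follows from $fu\le|f|$ and $hv\le|h|$. □

**Theorem 1**: *For any $\varphi$ and any passive $\mathbf L$ the following hold.*

*(a) Eq. (1) has a solution for every $\mu>0$. A solution with $f\ne0$ a.e. is the only solution.*

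*(b) If $(f,v)$ and $(h,u)$ are solutions for $\mu<\mu'$, their values (2) satisfy $\eta\ge\eta'$. If $\mathbf L$ is lossless and $f\neq0$ a.e., then $\eta=\eta'$ iff $u=v$.*

*(c) $\eta\le\eta_o$, and $\eta\to\eta_o$ as $\mu\to0$. If $\varphi\ne0$ a.e., then $\eta=\eta_o$ iff $v=\operatorname{sign}\varphi$ and $\langle v\mathbf Lv\rangle=0$.*

*Proof*: We use the following theorem of Lions and Stampacchia [5]. Let $\mathcal K$ be a nonempty bounded closed convex set in a real Hilbert space, and let $\mathbf M$ be a bounded linear operator with $(\mathbf M\zeta,\zeta)\ge0$. Then for each $\varphi$ there is $v\in\mathcal K$ with $(\mathbf Mv-\varphi,u-v)\ge0$ for all $u\in\mathcal K$.

Take $\mathcal K=\{u:|u|\le1\}$ and $\mathbf M=\mu\mathbf L$. For $f=\varphi-\mu\mathbf Lv$ we get $\langle fv\rangle\ge\langle fu\rangle$ for all $u\in\mathcal K$. This means $v\in\operatorname{Sign}f$, so a solution exists.

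If $(h,u)$ is a solution, then $hu=|h|$, and both averages in the middle of (3) are nonnegative. Hence $\eta\ge\eta'$ when $\mu'>\mu$. If $\mu'=\mu$ or $\eta'=\eta$, both averages vanish, so $u=v$ wherever $f\ne0$. This gives the uniqueness in (a) and the 'only if' in (b). Conversely, $u=v$ gives $\eta=\eta'$ by (2) when $\mathbf L$ is lossless.

Part (c) follows from (2) and from $|\eta-\eta_o|\le\langle|f-\varphi|\rangle\le\mu\sup|Y_n|$. □

By (b), $\eta$ is a nonincreasing function of $\mu$. It is independent of the choice of solution, except possibly at countably many jumps.

The next lemma is the source of the sharp constants. We state it for any *odd monotone characteristic* $N$, meaning an odd nondecreasing function on the real line with its jumps filled in. $\operatorname{Sign}$ is an example.

**Lemma 2**: *Let $\varphi$ be a sinusoid, $f=\varphi-\mu\mathbf Lv$, $v(t)\in N(f(t))$ and $\eta=\langle fv\rangle$. Put $F=2\hat f_1$ and $V=2\hat v_1$, and define the active and reactive powers of the first harmonic by $F\bar V/2=p+jq$. Then*

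$$p\ge\eta,\qquad |q|\le\frac2\pi\,\eta .\tag{4}$$

*Proof*: Consider the correlation function

$$\Gamma(\tau)=\langle f(\cdot+\tau)\,v\rangle=\sum_n\hat f_n\overline{\hat v_n}\,e^{jn\tau},$$

whose series converges absolutely. The primitive $J(x)=\int_0^xN$ is even and convex, and $0\le J(f)\le fv$, so $J(f)$ is integrable. Convexity gives

$$J(\pm f(t+\tau))-J(f(t))\ge v(t)\,[\pm f(t+\tau)-f(t)].$$

Averaging over $t$, we obtain the classical inequality $|\Gamma(\tau)|\le\eta$ (cf. [6,7]).

For $n\ne\pm1$ we have $\hat f_n=-\mu Y_n\hat v_n$, so $d_n\equiv-\operatorname{Re}(\hat f_n\overline{\hat v_n})\ge0$. Since $\eta=p-\sum_{n\ne\pm1}d_n$, it follows that $p\ge\eta$.

Now introduce the even function

$$w(\tau)=|\sin\tau|\operatorname{sign}(\cos\tau).$$

It has only odd harmonics, for which

$$\hat w_{\pm n}=\frac2\pi\int_0^{\pi/2}\sin\tau\cos n\tau\,d\tau=\begin{cases}\dfrac{2}{\pi(n+1)},&n=1,5,9,\dots\\[2mm]-\dfrac{2}{\pi(n-1)},&n=3,7,11,\dots\end{cases}\tag{5}$$

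Thus $\hat w_n\le\hat w_1=1/\pi$ for every $n$, and therefore

$$\langle\Gamma w\rangle=\frac p\pi-\sum_{n\ne\pm1}d_n\hat w_n\ge\frac\eta\pi .$$

Also $\langle\Gamma\sin\tau\rangle=-q/2$.

Each of the functions $w\pm\sin\tau$ has modulus $2|\sin\tau|$ on two quarters of the period and vanishes on the other two. Hence $\langle|w\pm\sin\tau|\rangle=2/\pi$. With the appropriate sign,

$$\frac\eta\pi+\frac{|q|}2\le\langle\Gamma\,(w\pm\sin\tau)\rangle\le\frac2\pi\,\eta ,$$

which is the second inequality in (4). □

## The electrical circuit

The lamp has voltage $Av$, where $v\in\operatorname{Sign}i$. It is fed from the line voltage $U\xi(t)$ through a linear ballast B. As in [1],

$$i=U\mathbf L_1\xi-A\mathbf L_2v .$$

This is (1) with $f=i/U$, $\varphi=\mathbf L_1\xi$, $\mathbf L=\mathbf L_2$ and $\mu=A/U$. The lamp's power is $P=AU\eta$, so

$$K_U=1-\frac{d\ln\eta}{d\ln\mu}.$$

Theorem 1 says that $P/U$ never decreases as $U$ grows. Thus $K_U\ge1$ wherever it is defined, for any waveform, any losses and any pattern of zeros.

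**From here on the line is sinusoidal and $Y_1\ne0$.** Let $\Phi>0$ be the amplitude of $\varphi$. Dividing $f$ and $\varphi$ by $\Phi$, and $\mathbf L$ by $|Y_1|$, we bring (1) to the normalized form

$$f=\varphi-\rho\mathbf Lv,\qquad\varphi\text{ a unit sinusoid},\qquad|Y_1|=1 .\tag{6}$$

The phase of $\varphi$ is immaterial. In terms of the original data, $\rho=\mu|Y_1|/\Phi$. For a 1-port ballast ($\mathbf L_1=\mathbf L_2$) this is simply $\rho=A/U$. For a 2-port, $U$ is replaced by the amplitude of the open-circuit voltage at the lamp's terminals.

In (6), $\eta_o=2/\pi$. We measure the power by

$$\psi=\eta/\eta_o=\pi\eta/2 .$$

For the 1-port, in the original units, $P=\frac2\pi AU|Y_1|\psi$. Since $\psi(0^+)=1$,

$$\int_0^\rho(K_U-1)\,\frac{d\rho'}{\rho'}=-\ln\psi(\rho),\tag{7}$$

where the integral is taken in the Stieltjes sense if $\psi$ is not absolutely continuous. An upper bound on $\psi$ is thus a lower bound on the accumulated excess of $K_U$ over 1.

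An *L-C ballast with $r$ branches* is a parallel connection of $r$ series L-C circuits:

$$B_n=\sum_{k=1}^r\frac{a_kn}{\Omega_k^2-n^2},\qquad a_k=\frac1{L_k}>0,\quad\Omega_k=(L_kC_k)^{-1/2}.\tag{8}$$

By Foster's theorem [8], every finite L-C 1-port that is inductive at high frequencies has this form, with $\Omega_k=0$ for a pure inductor.

The ballast is *non-resonant* if no $\Omega_k$ is an integer. All the ballasts constructed below are non-resonant. To include the design $\Omega=2$ of [1], we also admit even integers $\Omega_k\ge0$. As in [1], only regimes with odd harmonics are then considered, which amounts to setting $Y_n=0$ for even $n$.

**Lemma 3**: *Let $\mathbf L$ be lossless, with $B_1=-1$ and finitely many nonzero $B_n$. Then $\mathbf L$ is a limit, in operator norm, of non-resonant L-C ballasts with $B_1=-1$.*

*Proof*: For each $k\ge1$ with $B_k\ne0$, take a branch with $\Omega^2=k^2+\varepsilon B_k$ and $a=\varepsilon B_k^2/k$, where $\varepsilon>0$ is small. Its term in (8) equals $B_k$ at $n=k$ and is $O(\varepsilon)$ uniformly in the other $n\ge0$. Connect these branches in parallel. Multiplying all the $a$ by a common factor $1+O(\varepsilon)$ restores $B_1=-1$. □

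## The limit for the lamp's power and its sensitivity

The bound is built from the function

$$\kappa(x)=\frac x2+\frac\pi4\sqrt{1-x^2},\qquad0\le x\le1 .$$

Put $R=\frac14\sqrt{\pi^2+4}\approx0.931$, $\gamma=\arctan(2/\pi)$ and $x=\sin\theta$. Then

$$\kappa(x)=R\cos(\theta-\gamma),\qquad x\kappa(x)=\tfrac14+\tfrac R2\sin(2\theta-\gamma).$$

So $\kappa$ decreases from $R$ to $1/2$ on $[\sin\gamma,1]$. Its inverse on that interval is

$$\kappa^{-1}(\rho)=\frac{8\rho+\pi\sqrt{\pi^2+4-16\rho^2}}{\pi^2+4}.$$

The product $x\kappa(x)$ increases up to $\rho_2=\sin(\pi/4+\gamma/2)\approx0.877$ and then decreases. With $\rho_1=\kappa(\rho_2)\approx0.816$, its maximum is

$$c=\rho_1\rho_2=\frac{2+\sqrt{\pi^2+4}}8\approx0.7155 .$$

Define

$$\Psi(\rho)=\begin{cases}1,&0<\rho\le1/2,\\ \kappa^{-1}(\rho),&1/2\le\rho\le\rho_1,\\ c/\rho,&\rho_1\le\rho\le\rho_2,\\ \kappa(\rho),&\rho_2\le\rho<1,\\ 0,&\rho\ge1.\end{cases}\tag{9}$$

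**Theorem 2**: *(a) For every passive ballast and every solution, $\psi\le\Psi(\rho)$. Equivalently, for $\rho<1$,*

$$\int_0^\rho(K_U-1)\,\frac{d\rho'}{\rho'}\ \ge\ \ln\frac1{\Psi(\rho)} .$$

*The right-hand side is positive for $\rho>1/2$.*

*(b) For every $\rho\notin(\rho_1,\rho_2)$ and $\varepsilon>0$, there is a non-resonant L-C ballast all of whose solutions at this $\rho$ have $\psi>\Psi(\rho)-\varepsilon$. For $\rho\in(\rho_1,\rho_2)$, there is one with $\psi>0.994\,\Psi(\rho)$.*

*Proof of (a)*: Assume $\eta>0$. By Lemma 2, $F$ and $V$ are nonzero. The first harmonic of (6) gives

$$1=|F+\rho Y_1V|^2=|F|^2+\rho^2|V|^2+4\rho\,(p\operatorname{Re}Y_1+q\operatorname{Im}Y_1)\ \ge\ |F|^2+\rho^2|V|^2-4\rho|q| .$$

Moreover,

$$|F|^2\cdot\rho^2|V|^2=4\rho^2(p^2+q^2)\ge4\rho^2(\eta^2+q^2).$$

Let $z$ be *either* of the numbers $|F|$ and $\rho|V|$, and put $x=2\rho\eta/z$. Eliminating the other number from the last two displays, we get

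$$1\ge x^2+\Big(z-\frac{2\rho|q|}z\Big)^2 .$$

Hence $x\le1$, and (4) gives $z\le\frac2\pi x+\sqrt{1-x^2}=\frac4\pi\kappa(x)$. Since $\rho\psi=\frac\pi4xz$,

$$\rho\psi\le x\kappa(x)\le c .\tag{10}$$

This proves the third line of (9). The first line is Theorem 1(c).

Take $z=\rho|V|$. From $|v|\le1$ we have $|V|\le4/\pi$, so $x\ge\psi$. If $\psi\ge\rho_2$, then (10) gives $\rho\psi\le\psi\kappa(\psi)$, that is, $\rho\le\kappa(\psi)$. For $1/2\le\rho\le\rho_1$ this means $\psi\le\kappa^{-1}(\rho)$. The same conclusion holds if $\psi<\rho_2$, because $\kappa^{-1}(\rho)\ge\rho_2$ in this range.

Take $z=|F|$. Since $|F|<2\langle|f|\rangle=2\eta$, we have $x>\rho$. Thus $\eta>0$ is possible only for $\rho<1$. If $\rho\ge\rho_2$, then (10) gives $\rho\psi\le\rho\kappa(\rho)$, which is the fourth line.

*Proof of (b)*: For $0<x\le1$ we introduce two ideal regimes. Each consists of a voltage $u$ with $|u|\le1$, a current $h^*$, and numbers $\rho'$, $\psi'$:

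| | $u(t)$ | $h^*(t)$ | $\rho'$ | $\psi'$ |
|---|---|---|---|---|
| I | $\operatorname{sign}\sin t$ | $x\,(\sin t+w(t))$ | $\kappa(x)$ | $x$ |
| II | $\cos t+(1-\lvert\cos t\rvert)\operatorname{sign}\sin t$ | $2\kappa(x)\,[\delta(t)-\delta(t-\pi)]$ | $x$ | $\kappa(x)$ |

In II the current is a periodic measure. In both cases its average absolute value is $\frac2\pi\psi'$.

All these waveforms have only odd harmonics. For odd $n\ge3$, the harmonic of $h^*$ has the form $h_n\cos nt$, and that of $u$ has the form $u_n\sin nt$ with $u_n\ne0$. Indeed, $u_n=4/(\pi n)$ in I. In II we have $u=\cos t+\int_0^tw$, so $u_n=2\hat w_n/n$, which is nonzero by (5).

The first harmonics of $u$ and $h^*$ are, respectively,

$$\text{I: }\ \tfrac4\pi\sin t,\quad x\big(\sin t+\tfrac2\pi\cos t\big);\qquad\qquad\text{II: }\ \cos t+\tfrac2\pi\sin t,\quad\tfrac4\pi\kappa(x)\cos t .$$

For a large integer $M$, define a lossless operator by $B_1=-1$,

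$$B_n=-\Big(1-\frac nM\Big)\frac{h_n}{\rho'u_n}\quad\text{for odd }n,\ 3\le n<M,$$

and $B_n=0$ for the other $n\ge0$. Then $\mathbf L\sin t=-\cos t$ and $\mathbf L\cos t=\sin t$. The first harmonic of $h^*+\rho'\mathbf Lu$ is therefore

$$\varphi=x\sin t\mp\sqrt{1-x^2}\,\cos t ,$$

with the upper sign in I and the lower sign in II. This is a unit sinusoid, and we take it as the input in (6).

The function $h=\varphi-\rho'\mathbf Lu$ equals the $M$-th Fejér mean of $h^*$ plus $1/M$ times the first harmonic of $h^*$. The Fejér kernel is nonnegative with average 1, so

$$\langle|h|\rangle\le\tfrac2\pi\psi'+O(1/M).$$

By Lemma 3, we may replace $\mathbf L$ by a non-resonant L-C ballast, redefine $h$ accordingly, and keep this estimate. Since the ballast is lossless,

$$\langle hu\rangle=\langle\varphi u\rangle=\tfrac2\pi\psi' .$$

Lemma 1 now shows that, for any fixed $\rho<\rho'$, every solution for this ballast satisfies

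$$\psi\ge\psi'-\frac{\rho}{\rho'-\rho}\,O(1/M).$$

For $\rho<1/2$, take regime I with $x=1$ and let $M\to\infty$. For larger $\rho$, first take $\rho'$ close to $\rho$ and then take $M$ large. Regime I gives $\psi>\kappa^{-1}(\rho)-\varepsilon$ for $1/2\le\rho<R$. Regime II gives $\psi>\kappa(\rho)-\varepsilon$ for $\rho<1$. This proves the first claim, which is trivial for $\rho\ge1$.

Finally, $\rho_*=\pi/\sqrt{\pi^2+4}\approx0.844$ is the fixed point of $\kappa$. For $\rho\in(\rho_1,\rho_*]$ use I with $x=\kappa^{-1}(\rho)$, and for $\rho\in[\rho_*,\rho_2)$ use II with $x=\rho$. In both cases $x\in[\rho_*,\rho_2]$, so the limiting lower bound on $\rho\psi$ is $x\kappa(x)\ge\rho_*^2$. Since $\rho_*^2/c=0.9945\ldots$, the second claim follows. □

Inequality (10) used nothing about the lamp except Lemma 2. This gives a maximum power theorem for a much wider class of loads.

**Corollary**: *Let a resistor with any odd monotone characteristic be connected to a sinusoidal source of amplitude $U$ through a passive linear 1-port. Let $Y_1\neq0$ be the admittance of the 1-port at the source frequency. In any regime with the period of the source,*

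$$P\le\frac{2+\sqrt{\pi^2+4}}{4\pi}\,U^2|Y_1|\approx0.4555\,U^2|Y_1| ,$$

*and the constant cannot be reduced.*

*Proof*: Take any voltage unit $A$ and normalize as in (6). Then $P=\frac2\pi U^2|Y_1|\rho\psi$, and (10) applies. By Theorem 2(b), a hardlimiter with $A/U=\rho_1$ approaches the bound. □

For a linear resistor the corresponding constant is $1/4$.

## The range of constant z-cs and the number of branches

Take $\varphi=\sin t$. For an L-C ballast, let $\rho_c$ be the supremum of the $\rho$ at which some solution has $\psi=1$, with $\rho_c=0$ if there is none. By Theorem 1, $(0,\rho_c)$ is the range in which the z-cs stay at those of $\varphi$ and $K_U\equiv1$.

We first compute $\rho_c$. Let $g=\mathbf L\operatorname{sign}\sin t$ and $G(s)=g(\pi/2-s)$ for $|s|\le\pi/2$. Then

$$G(s)=\sum_{k=1}^rb_k\sin\Omega_ks,\qquad b_k=-\frac{a_k}{\Omega_k\cos(\pi\Omega_k/2)},\tag{11}$$

where a term with $\Omega_k=0$ is read as $-a_ks$.

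To verify (11), regard its $k$-th term as a function $g_k$ of $t$. It is odd about $t=\pi/2$ and satisfies $g_k''=-\Omega_k^2g_k$ and $g_k'(0)=a_k$. Two integrations by parts give

$$\int_0^{\pi/2}g_k\cos nt\,dt=\frac{a_k}{\Omega_k^2-n^2}\qquad(n\text{ odd}).$$

These are the coefficients required by $g=\frac4\pi\sum_{n\text{ odd}}(B_n/n)\cos nt$. In particular, $B_1=\int_0^{\pi/2}G\sin s\,ds$.

By Theorem 1(c), $\psi=1$ iff $v=\operatorname{sign}\sin t$. This $v$ gives a solution iff $\sin t-\rho g\ge0$ on $(0,\pi)$. Since $G$ is odd, the condition is $\rho|G(s)|\le\cos s$. Recalling that $|B_1|=1$ in (6), we obtain

$$\rho_c=\Big|\int_0^{\pi/2}G(s)\sin s\,ds\Big|\ \Big/\sup_{0\le s<\pi/2}\frac{|G(s)|}{\cos s}.\tag{12}$$

This expression is unchanged when $G$ is multiplied by a nonzero constant, so it may be used without normalizing the ballast.

For $\rho<\rho_c$ we have $f\ge(1-\rho/\rho_c)\sin t$ on $(0,\pi)$. Thus $f$ vanishes only at the z-cs of $\varphi$, and the solution is unique by Theorem 1(a).

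**Theorem 3**: *Let $\rho^{(r)}$ be the supremum of $\rho_c$ over all L-C ballasts with at most $r$ branches. Then*

$$\frac1{640\,(r+2)^2}\ \le\ \frac12-\rho^{(r)}\ \le\ \frac{\pi^2}{4\,(r+1)^2}.\tag{13}$$

*In particular, for every $\rho<1/2$ a finite ballast keeps $K_U$ exactly equal to 1 on $(0,\rho)$. The least number of branches needed has order $(1/2-\rho)^{-1/2}$ as $\rho\to1/2$.*

*Proof*: We begin with the right-hand inequality, which is trivial for $r=1$. Let $r\ge2$. By Fejér [9], there is an even nonnegative trigonometric polynomial $D$ of degree $r-1$ with

$$\langle D\rangle=1,\qquad\langle D\cos\theta\rangle=\cos\frac\pi{r+1}.$$

The averaged convolution $Q$ of $D$ with $\operatorname{sign}\sin\theta$ is a sine polynomial of degree at most $r-1$. It satisfies $|Q|\le1$, and its first coefficient is $\frac4\pi\cos\frac\pi{r+1}$. Hence

$$G_0(s)\equiv Q(2s)\cos s=\sum_{k=1}^rb_k\sin(2k-1)s$$

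satisfies

$$|G_0|\le\cos s,\qquad\int_0^{\pi/2}G_0\sin s\,ds=\frac12\cos\frac\pi{r+1}.$$

Discard the zero terms. Replace each remaining frequency by $\Omega_k=2k-1\pm\varepsilon$, choosing the sign so that $a_k=-b_k\Omega_k\cos(\pi\Omega_k/2)$ is positive. This is possible because the cosine changes sign at each odd integer. Then change one $b_k$ by $O(\varepsilon)$ so that the resulting function $G$ vanishes at $\pi/2$.

For small $\varepsilon$, this $G$ is the function (11) of a non-resonant ballast. The difference $G-G_0$ vanishes at $\pi/2$ and has derivative $O(\varepsilon)$, so $|G|\le(1+O(\varepsilon))\cos s$. Letting $\varepsilon\to0$ in (12),

$$\rho^{(r)}\ge\frac12\cos\frac\pi{r+1}\ge\frac12-\frac{\pi^2}{4(r+1)^2}.$$

The left-hand inequality must hold for arbitrary frequencies $\Omega_k$, and we prove it by a rank argument. Take a ballast with $\rho_c>0$. By (12), we can multiply $G$ by a real constant so that $|G|\le\cos s$ and $\int_0^{\pi/2}G\sin s\,ds=\rho_c$. On $[0,\pi/2]$ put $E(s)=\cos s-G(s)$. Then

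$$0\le E\le2,\qquad\frac12-\rho_c=\int_0^{\pi/2}E(s)\sin s\,ds .\tag{14}$$

Extend $E$ to negative $s$ as an odd function. For $0<|s|<\pi/2$,

$$E(s)=H(s)-[G(s)-\sin s],\qquad H(s)=\operatorname{sign}(s)\cos s-\sin s .$$

Consider the integral operators on $L^2(0,\pi/2)$ whose kernels are these functions of $s-s'$. Each kernel $\sin\Omega(s-s')$ has rank at most 2, and so does $s-s'$. The bracket therefore gives an operator of rank at most $2r+2$.

Next, $H(s-\pi/2)=H(s)$ for $0<s<\pi/2$, so $H$ gives a periodic convolution. Its eigenfunctions are $e^{4jls}$, with integer $l$, and its eigenvalues are

$$\int_0^{\pi/2}(\cos s-\sin s)\,e^{-4jls}\,ds=-\frac{8jl}{16l^2-1}.$$

For $l\ne0$ their moduli decrease with $|l|$ and exceed $1/(2|l|)$.

By Schmidt's approximation theorem [10], the squared $L^2$-distance from a kernel to any kernel of rank at most $d$ is at least the sum of its squared singular values after the $d$ largest. With $d=2r+2$ this gives

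$$\iint E(s-s')^2\,ds\,ds'\ \ge\ 2\sum_{l\ge r+2}\frac1{4l^2}\ \ge\ \frac1{2(r+2)} .$$

On the other hand,

$$\iint E(s-s')^2\,ds\,ds'=2\int_0^{\pi/2}\Big(\frac\pi2-s\Big)E^2\,ds\le2\pi\int_0^{\pi/2}E\,ds .$$

Thus $\int_0^{\pi/2}E\,ds\ge2\sigma$, where $\sigma=1/(8\pi(r+2))$.

Let $\chi$ be the indicator function of $[0,\sigma]$. By (14), $(E-2\chi)(\sin s-\sin\sigma)\ge0$ on $[0,\pi/2]$. Integrating this inequality,

$$\frac12-\rho_c\ge2(1-\cos\sigma)\ge\sigma^2\Big(1-\frac{\sigma^2}{12}\Big)\ge\frac1{640\,(r+2)^2}.\qquad\square$$

## Example of a ballast with a wider range of $K_U\equiv1$

For one branch, (12) is nonzero only if $G(\pi/2)=0$, that is, $\Omega=2l$ with $l=1,2,\dots$ These are the frequencies found in [1]. With $a_1=1$, the supremum in (12) equals 1, so

$$\rho_c=\frac1{4l^2-1},\qquad\rho^{(1)}=\frac13 .$$

We do not claim this value as new, since the one-branch circuit is Den Hartog's dry-friction oscillator [11].

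Now take two branches, both well away from every harmonic:

$$\Omega_1=\tfrac32,\qquad\Omega_2=\tfrac52,\qquad L_1:L_2=5:3 .$$

With $a_1=3$ and $a_2=5$, eqs. (8) and (11) give

$$B_1=\frac{352}{105},\qquad G(s)=2\sqrt2\,\big(\sin\tfrac32s+\sin\tfrac52s\big).$$

Putting $y=\sin(s/2)$, we have $G/\cos s=16\sqrt2\,y(1-y^2)$. Its maximum, at $y=1/\sqrt3$, is $32\sqrt2/(3\sqrt3)$. Hence

$$\rho_c=\frac{11\sqrt6}{70}\approx0.385 .$$

For the lamp voltage $A=115$ V quoted in [1], the one-branch design keeps its z-cs constant only above about 244 V rms. The two-branch design does so above 212 V rms, which includes the 220 V and 230 V lines. The common scale of the $a_k$ remains free for setting the nominal power.

## Final remarks

The model, the parameter $K_U$ and its connection with constant z-cs are due to Gluskin [1–3]; see also Section 4.3 of [4]. Theorem 1 applies standard monotone-operator methods, which were developed for periodic circuits in [12], among other places. The contributions of the present paper are the bound (4), Theorems 2 and 3, and the Corollary. We know of no earlier determination of these limits over all ballasts.

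Several tools are borrowed. The correlation inequality for a monotone resistor underlies Page's power relations [6] and the multipliers of Zames and Falb [7]; Lemma 2 amounts to finding the optimal multiplier for our problem. Phase restrictions on such multipliers at harmonic frequencies are studied, for stability analysis, in [13]. Shaping a waveform by terminating each harmonic separately is familiar in rectifier design [14]. The finite rank of a kernel generated by a sum of exponentials goes back to Kronecker.

Three limitations should be noted.

1. For the hardlimiter with $\rho_1<\rho<\rho_2$, we have determined the supremum of the power only to within 0.6%.
2. The threshold $1/2$ concerns the regime of [1], in which $K_U\equiv1$ for all sufficiently large $U$. Theorem 2 does not exclude a separate interval with $K_U=1$ after $\psi$ has already decreased.
3. The ballasts used to approach the limits have resonances close to the odd harmonics, so they would require elements with very small losses. The bound of Theorem 2(a) holds whatever the losses are.
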